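\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
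\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ot}{\otimes}
\newcommand{\pl}{\partial}
\newcommand{\wt}{\widetilde}

\title{Hochschild cohomology and smoothness of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An affine variety is smooth as soon as its Hochschild cohomology vanishes in large degrees. We show that in the projective case this vanishing excludes no singularity at all: every complex singularity occurs, up to a smooth factor of dimension two, on a projective scheme whose total Hochschild cohomology is finite dimensional. We also show that the converse of the HKR theorem is false. Every birational class of dimension at least three contains a singular normal projective variety for which the classical HKR decomposition holds in all degrees. On the other hand, the converse is true for varieties with isolated singularities, and for normal Fano or canonically polarized threefolds with hypersurface singularities.
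\end{abstract}

\maketitle

\section{Introduction}

The theorem of Hochschild, Kostant and Rosenberg \cite{HKR} identifies the Hochschild cohomology of a smooth commutative algebra with its polyvector fields. It was later extended to smooth schemes, see \cite{Swan}, \cite{Yek}. For algebras the theorem has a strong converse. A finitely generated commutative algebra over a field is smooth if its Hochschild homology vanishes in all large degrees \cite{AV}. By a theorem of Avramov and Iyengar \cite{AI}, the same holds with cohomology in place of homology. For finite dimensional noncommutative algebras the parallel problem is Happel's question, which has a negative answer \cite{BGMS}. This paper deals with the problem for projective varieties.

All schemes are separated and of finite type over $\C$, and a variety is an integral scheme. The Hochschild cohomology of a scheme $X$ is
\[
HH^n(X)=\Ext^n_{X\times X}(\Delta_*\cO_X,\Delta_*\cO_X).
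\]
Let $\wedge^q\LL_X$ denote the derived exterior powers of the cotangent complex. Buchweitz and Flenner \cite{BF}, extending Quillen's result for algebras \cite{Qui}, established a natural decomposition
\begin{equation}\label{eq:BF}
HH^n(X)\cong\bigoplus_{p+q=n}\Ext^p_X(\wedge^q\LL_X,\cO_X).
\end{equation}
Put
\[
\cC^q_X=R\mathcal Hom(\wedge^q\LL_X,\cO_X),\qquad \cE^{j,q}_X=\cH^j(\cC^q_X).
\]
The sheaves $\cE^{j,q}_X$ are coherent. They vanish for $j<0$ and are supported on $\Sing X$ for $j>0$. The sheaf $\cT^q_X:=\cE^{0,q}_X=\mathcal Hom(\Omega^q_X,\cO_X)$ consists of the $q$-vector fields, that is, of the alternating multiderivations. The edge maps of the spectral sequences
\begin{equation}\label{eq:ss}
H^i(X,\cE^{j,q}_X)\Longrightarrow\Ext^{i+j}_X(\wedge^q\LL_X,\cO_X)
\end{equation}
give maps
\begin{equation}\label{eq:hkr}
\bigoplus_{p+q=n}H^p(X,\cT^q_X)\longrightarrow HH^n(X).
\end{equation}
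We say that $X$ \emph{satisfies HKR} if \eqref{eq:hkr} is bijective for every $n$. Smooth schemes satisfy HKR, with $\cT^q_X=\wedge^q\cT_X$.

Suppose that $X$ is projective. Then each $HH^n(X)$ is finite dimensional. Moreover $\cT^q_X=0$ for $q\gg0$, so that
\[
X\text{ is smooth}\ \Longrightarrow\ X\text{ satisfies HKR}\ \Longrightarrow\ \dim_\C\bigoplus_nHH^n(X)<\infty .
\]
The problem is whether these implications can be reversed and, if they cannot, which singularities are compatible with finite dimensional Hochschild cohomology. Liu and Lowen \cite[\S4.4]{LL} proved the converse of the HKR theorem for hypersurfaces in projective space, where the decomposition in degree two already forces smoothness. To our knowledge, the problem has remained open for general projective varieties.

Our main result says that every singularity is compatible with finite dimensional Hochschild cohomology.

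\begin{theorem}\label{thm:main}
Let $V$ be a projective scheme of dimension $d\geq0$. There is a projective scheme $X$ of dimension $d+2$ such that
\begin{enumerate}
\item $HH^n(X)=0$ for all $n\gg0$;
\item some open subscheme of $X$ is a $\Gm$-torsor over $V\times E$, where $E$ is an elliptic curve.
\end{enumerate}
If $V$ is a variety, then so is $X$.
\end{theorem}

By (2), each point of $V$ has a Zariski neighbourhood whose product with a smooth surface is open in $X$. The singularities of $V$ need not be isolated, quasi-homogeneous or Cohen--Macaulay. By \eqref{eq:BF}, the tangent cohomology $\Ext^p_X(\LL_X,\cO_X)$ of these schemes also vanishes for $p\gg0$.

The first implication cannot be reversed either, even for normal varieties of a prescribed birational type.

\begin{theorem}\label{thm:hkr}
Every variety of dimension at least three is birational to a singular normal projective variety which satisfies HKR. The latter can be chosen to have transversal $A_1$ singularities along a smooth subvariety of codimension two, and no other singularities.
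\end{theorem}

We also give a non-normal surface and non-Gorenstein normal varieties satisfying HKR (Examples \ref{ex:cusp} and \ref{ex:veronese}). In the positive direction we prove:

\begin{theorem}\label{thm:positive}
Let $X$ be a singular projective variety. Then $HH^n(X)\neq0$ for infinitely many $n$ in each of the following cases:
\begin{enumerate}
\item $\Sing X$ has an isolated point;
\item $X$ has hypersurface singularities, $\dim\Sing X\leq1$, and $\omega_X$ or $\omega_X^{-1}$ is ample.
\end{enumerate}
\end{theorem}

Part (1) is a direct consequence of \cite{AI}. It shows that some smooth factor is necessary in Theorem \ref{thm:main}, and that the bound on the dimension in Theorem \ref{thm:hkr} is optimal.

Our constructions use that a non-trivial line bundle of degree zero on an elliptic curve has no cohomology. The idea of hiding singularities in this way comes from $K$-theory. Corti\~nas, Haesemeyer and Weibel \cite[Thm.~0.2]{CHW} showed that the non-reduced curve $\Spec_E(\cO_E\oplus P)$ is $K_n$-regular for all $n$ when $P$ has degree zero and is not of odd order. Satriano and Shen \cite[Thm.~5.1]{SS}, generalizing a construction of Haesemeyer and Weibel, gave a criterion for the $K$-regularity of fibre bundles associated to torsors. These results are related to Hochschild homology, which for singular schemes behaves differently from cohomology. For instance, the formulas of \S\ref{sec:hyp} show that the curve above has finite dimensional Hochschild cohomology if $P$ has infinite order, but not if $P$ has order two.

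Twisting by $P$ removes the cohomology of non-zero weight for an action of $\Gm$, but a general singularity has no such action. To prove Theorem \ref{thm:main} we therefore pass to the cone over $V$, and compactify it along a resolution of the singularities of $V$. This is a birational cobordism in the spirit of W\l odarczyk \cite{Wlo}. We bound its cohomology of weight zero by local cohomology along the strata of the action, as in the quantization theorems of Teleman \cite{Tel} and Halpern-Leistner \cite{HL}. The estimate needed on each stratum is proved in \S\ref{sec:rees}. In \S\ref{sec:hyp} we describe the complexes $\cC^q_X$ for hypersurface singularities by means of Koszul complexes. The three theorems are proved in \S\ref{sec:proj}.

\section{Hochschild cohomology of extended Rees algebras}\label{sec:rees}

In this section we only use graded commutative algebra. Gradings are by $\mathbb Z$, and we call $M_w$ the part of \emph{weight} $w$ of a graded module $M$. Let $B$ be a finitely generated graded $\C$-algebra, and put $B^e=B\ot_\C B$. Choose a resolution $F\to B$ by finitely generated graded free $B^e$-modules. For a graded $B$-module $M$ we have
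\[
H^n(B,M)=H^n(\Hom_{B^e}(F,M)).
\]
Hence these groups are graded and commute with filtered colimits in $M$. The same formula defines $H^n(B,M)$ for a bounded complex $M$.

Let $A$ be any finitely generated $\C$-algebra, and let $I\subseteq A$ be an ideal such that $K=A/I$ is smooth. In particular $K$ and $K^e$ have finite global dimension. We take for $B$ the extended Rees algebra
\begin{equation}\label{eq:rees}
B=A[t,It^{-1}]\subseteq A[t,t^{-1}],\qquad B_w=I^wt^{-w},
\end{equation}
where $I^w=A$ for $w\leq0$. Thus $t$ has weight $-1$. Let $\fa$ be the ideal generated by $B_1$. Then
\[
B/\fa=K[t],\qquad G:=B/tB=\bigoplus_{w\geq0}I^w/I^{w+1},\qquad B/(\fa+tB)=K.
\]

\begin{lemma}\label{lem:bounded}
Let $C=F\ot_{B^e}K$. For every $w$ the complex $C_w$ has bounded homology, and it is exact for $w<-2$.
\end{lemma}

\begin{proof}
We first treat $G$. Choose a resolution $F'\to G$ by graded free $G^e$-modules with generators of non-negative weight, and put $D=F'\ot_{G^e}K^e$. Filter $F'$ by the subcomplexes $(G^e)_{\geq l}F'$. In weight $w$ this gives a finite filtration of $F'_w\simeq G_w$ with quotients
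\[
D_{w-l}\ot_{K^e}(G^e)_l,\qquad 0\leq l\leq w.
\]
The quotient for $l=0$ is $D_w$. The tensor products are derived ones, because $D$ consists of free $K^e$-modules. Since $K^e$ has finite global dimension, induction on $w$ shows that $D_w$ has bounded homology. Therefore $G\ot^L_{G^e}K=D\ot_{K^e}K$ has bounded homology in each weight, and it vanishes in negative weights.

The sequence $t\ot1,\,1\ot t$ is regular in $B^e$, with quotient $G^e$, and it annihilates $G$. So $\Tor_i^{B^e}(G,G^e)$ is a sum of $\binom2i$ copies of $G$ generated in weight $-i$. It follows that
\[
G\ot^L_{B^e}K=(G\ot^L_{B^e}G^e)\ot^L_{G^e}K
\]
has bounded homology in each weight, and no homology in weights below $-2$. Finally, $G\ot^L_{B^e}K$ is the cone of multiplication by $t\ot1$ on $C$. This map is zero, so $C$ is a direct summand of $G\ot^L_{B^e}K$.
\end{proof}

\begin{proposition}\label{prop:weight}
For every integer $c$ there is an integer $N$ with the following property. If $M$ is a graded $B$-module with $M_w=0$ for $w>c$, then $H^n(B,M)_0=0$ for all $n>N$.
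\end{proposition}

\begin{proof}
Suppose first that $M$ is a $K$-module concentrated in a single weight $w\leq c$. Then
\[
H^n(B,M)_0=\Ext^n_K(C_w,M).
\]
By Lemma \ref{lem:bounded}, only the weights $-2\leq w\leq c$ contribute, and the corresponding complexes $C_w$ have bounded homology. As $K$ has finite global dimension, these groups vanish for $n>N$, where $N$ depends only on $B$ and $c$. We show that the same $N$ works in general.

Suppose next that $\fa M=0$. Then each $M_{\leq w}$ is a submodule of $M$. Fix $n>N$. The modules $F_i$ are finitely generated, so for $w\ll0$ we have $\Hom_{B^e}(F_i,M_{\leq w})_0=0$ for all $i\leq n+1$. For such $w$,
\[
H^n(B,M)_0=H^n(B,M/M_{\leq w})_0.
\]
The right hand side vanishes, since $M/M_{\leq w}$ has a finite filtration by modules of the first kind.

In general, $\fa^l$ is generated by $B_l$, so every element of $M$ is killed by a power of $\fa$. Thus $M$ is the union of its graded submodules $(0:_M\fa^l)$. Each of these has a finite filtration by modules of the second kind, and we pass to the colimit.
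\end{proof}

\begin{corollary}\label{cor:local}
Let $(B,\fa)$ be either as above, or a graded algebra with $B_0=\C$ which is finitely generated in weight one, together with its irrelevant ideal. Then
\[
H^n(B,R\Gamma_\fa B)_0=0\quad\text{for }n\gg0.
\]
\end{corollary}

\begin{proof}
Put $B'=B_{\geq0}$. This algebra is finitely generated in weight one over the noetherian ring $B_0$, and $\fa=B'_{>0}B$. The $B'$-module $B/B'$ is $B'_{>0}$-torsion and has only negative weights. Hence
\[
H^i_\fa(B)_w=H^i_{B'_{>0}}(B')_w\quad\text{for }w\geq0.
\]
By Serre vanishing, these groups are zero for $w\gg0$. Only finitely many of the modules $H^i_\fa(B)$ are non-zero, so in the first case we conclude by Proposition \ref{prop:weight}.

In the second case, the normalized Hochschild cochains of weight zero are the maps $B_{>0}^{\ot n}\to M$ which preserve weights. Therefore
\begin{equation}\label{eq:connected}
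H^n(B,M)_0=0\quad\text{if }M_w=0\text{ for all }w\geq n,
\end{equation}
and we conclude in the same way.
\end{proof}

\section{Koszul complexes of hypersurface singularities}\label{sec:hyp}

Let $X$ be a local complete intersection, embedded in a smooth variety of dimension $m$. Let $T$ be the restriction to $X$ of the ambient tangent bundle, and let $N$ be the normal bundle. Then $\LL_X$ is the two-term complex $N^\vee\to T^\vee$. By the description of the derived exterior powers of such a complex \cite{Ill}, $\cC^q_X$ is the complex
\begin{equation}\label{eq:lci}
\wedge^qT\longrightarrow\wedge^{q-1}T\ot N\longrightarrow\cdots\longrightarrow\Sym^qN,
\end{equation}
placed in degrees $0,\dots,q$. The sum $\bigoplus_q\cC^q_X[-q]$ is the derived symmetric algebra of $\LL_X^\vee[-1]$. Its product makes $\bigoplus_{j,q}\cE^{j,q}_X$ into a sheaf of graded commutative algebras, independently of the embedding.

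Suppose that $X$ is given by one equation $f$, and that the ambient variety has \'etale coordinates with coordinate vector fields $\pl_1,\dots,\pl_m$. Put $f_i=\pl_if$. The symmetric algebra is then
\[
\cO_X[s]\ot\wedge^\bullet(\pl_1,\dots,\pl_m),\qquad \pl_i\longmapsto f_is,
\]
where $s$ is dual to $f$. This is the complex of \cite{BACH}; its Hodge components are described in \cite[\S3]{LL}. In terms of Koszul homology we obtain
\begin{equation}\label{eq:koszul}
\cE^{j,q}_X=H_{q-j}(f_1,\dots,f_m;\cO_X)\,s^j\qquad(j\geq1).
\end{equation}

\begin{lemma}\label{lem:A1}
Let $X$ be a variety of dimension $n$, and let $Z=\Sing X$. Suppose that near each point of $Z$, the variety $X$ is the hypersurface $y^2=xv$ in a smooth variety with \'etale coordinates $x,y,v,z_1,\dots,z_{n-2}$. Then $L=\cE^{1,1}_X$ is a line bundle on $Z$, and there is an exact sequence
\[
0\longrightarrow\cO_Z\longrightarrow\cN\longrightarrow\cT_Z\longrightarrow0
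\]
such that $\cE^{j,q}_X\cong\wedge^{q-j}\cN\ot L^j$ for all $j\geq1$ and all $q$.
\end{lemma}

\begin{proof}
Let $f=y^2-xv$. Its non-zero partial derivatives form a regular sequence on the ambient variety, and they generate the ideal of $Z$. The Euler field $\varepsilon=x\pl_x+y\pl_y+v\pl_v$ satisfies $\varepsilon f=2f$. So the Koszul homology in \eqref{eq:koszul} is the exterior algebra over $\cO_Z$ on the classes of $\varepsilon,\pl_{z_1},\dots,\pl_{z_{n-2}}$. In particular $L$ is a line bundle on $Z$, and $\cN:=\cE^{1,2}_X\ot L^{-1}$ is locally free on these classes.

The product $\cT^1_X\ot L\to\cE^{1,2}_X$ gives a surjection $\cT^1_X\to\cN$. Its kernel is locally generated by the Koszul boundaries $f_i\pl_k-f_k\pl_i$. By the local description, the globally defined products $\wedge^a\cT^1_X\ot L^j\to\cE^{j,a+j}_X$ induce isomorphisms $\wedge^a\cN\ot L^j\cong\cE^{j,a+j}_X$.

Vector fields on $X$ preserve the ideal $\cI$ of $Z$, and the Koszul boundaries vanish along $Z$. Restriction to $Z$ therefore induces a surjection $\cN\to\cT_Z$, whose kernel is locally $\cO_Z\varepsilon$. A vector field vanishing along $Z$ acts $\cO_Z$-linearly on the rank three bundle $\cI/\cI^2$. The trace of this action is $0$ for the Koszul boundaries and $3$ for $\varepsilon$. Hence the trace identifies the kernel of $\cN\to\cT_Z$ with $\cO_Z$.
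\end{proof}

For large $q$, the complexes \eqref{eq:lci} all come from a single Koszul complex. Let $X$ be a variety of dimension $n$ with hypersurface singularities, embedded as above with $m>n$. Let $\pi\colon\mathbf P=\Proj_X\Sym N\to X$. Denote by $\cK_\bullet$ the Koszul complex of the composite
\[
(\pi^*T)(-1)\longrightarrow(\pi^*N)(-1)\longrightarrow\cO_{\mathbf P},
\]
and by $\cH_a$ its homology sheaves. They are modules over $\cH_0=\cO_\Sigma$, where $\Sigma=\Proj_X\Sym\cE^{1,1}_X$. Since $\cE^{1,1}_X$ is locally cyclic, $\pi$ identifies $\Sigma$ with a closed subscheme of $X$ whose support is $\Sing X$.

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item For $q\geq m$ we have $\cE^{j,q}_X\cong\pi_*(\cH_{q-j}(q))$.
\item If $\Sigma$ is Cohen--Macaulay of pure dimension one, then $\cH_2\cong\omega_\Sigma\ot\pi^*\omega_X^{-2}\ot\cO_{\mathbf P}(-n)$.
\end{enumerate}
\end{lemma}

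\begin{proof}
(1) For $q\geq m$, the sheaf $\cK_a(q)=(\pi^*\wedge^aT)(q-a)$ has direct image $\wedge^aT\ot\Sym^{q-a}N$ and no higher direct images. Thus $R\pi_*(\cK_\bullet(q))=\cC^q_X[q]$. The claim follows because $\Sigma\to X$ is finite.

(2) The scheme $\mathbf P$ is Gorenstein of dimension $m-1$, so $\Sigma$ has codimension $m-2$. By depth sensitivity of the Koszul complex, $\cH_a=0$ for $a>2$, and there is a canonical isomorphism
\[
\cH_2\cong\mathcal Ext^{m-2}_{\mathbf P}(\cO_\Sigma,\cK_m)=\omega_\Sigma\ot\omega_{\mathbf P}^{-1}\ot\cK_m.
\]
Indeed, both sides compute $\cH^{-2}R\mathcal Hom(\cO_\Sigma,\cK_\bullet)$. It remains to substitute
\[
\cK_m=(\pi^*\det T)(-m),\qquad \omega_{\mathbf P}=\pi^*(\omega_X\ot\det N)(n-m),\qquad \det T=\omega_X^{-1}\ot\det N.\qedhere
\]
\end{proof}

\section{Hochschild cohomology of projective varieties}\label{sec:proj}

In \S\ref{subsec:twist} we determine the effect of twisting a $\Gm$-scheme over an elliptic curve. In \S\ref{subsec:cobordism} we attach a $\Gm$-scheme to an arbitrary projective scheme, and in \S\ref{subsec:main} we show that its twist has the properties stated in Theorem \ref{thm:main}. Theorems \ref{thm:hkr} and \ref{thm:positive} are proved in \S\ref{subsec:hkr} and \S\ref{subsec:positive}. We call a sheaf \emph{acyclic} if all of its cohomology groups vanish, including $H^0$.

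\subsection{Twisting over an elliptic curve}\label{subsec:twist}

Fix an elliptic curve $E$ and a line bundle $P$ on $E$ of degree zero and infinite order. Then $P^w$ is acyclic for every $w\neq0$. Choose an open covering $\{E_\alpha\}$ of $E$ which trivializes $P$.

Let $U$ be a scheme with an action of $\Gm$. Letting the transition functions of $P$ act on $U$, we glue the schemes $U\times E_\alpha$ to a fibre bundle $\rho\colon\wt U\to E$. In the same way, an equivariant quasi-coherent sheaf $\cF$ on $U$ gives a quasi-coherent sheaf $\wt\cF$ on $\wt U$. If $U$ is an invariant closed subscheme of a projective space with a linear action, then $\wt U$ is closed in a projective bundle over $E$, and so it is projective.

For a closed subset $S\subseteq U$, let $\cE^{j,q}_{U,S}$ be the $j$-th local cohomology sheaf of the complex $\cC^q_U$ with supports in $S$. It is quasi-coherent, and $\cE^{j,q}_{U,U}=\cE^{j,q}_U$. We set $\cE^{j,-1}_{U,S}=0$.

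\begin{lemma}\label{lem:twist}
\begin{enumerate}
\item If $H^i(U,\cF)_0=0$ for all $i$, then $\wt\cF$ is acyclic.
\item If $S$ is invariant, then the sheaves $\cE^{j,q}_{U,S}$ are equivariant, and there are exact sequences
\[
0\longrightarrow(\cE^{j,q}_{U,S})^{\sim}\longrightarrow\cE^{j,q}_{\wt U,\wt S}\longrightarrow(\cE^{j,q-1}_{U,S})^{\sim}\longrightarrow0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With a suitable sign convention for the gluing, flat base change gives
\[
R^i\rho_*\wt\cF=\bigoplus_wH^i(U,\cF)_w\ot_\C P^w.
\]
These sheaves are acyclic, and we apply the Leray spectral sequence.

(2) Repeat the definition of $\cE^{j,q}_{U,S}$ for a scheme over a smooth base, using the relative cotangent complex. The resulting sheaves commute with flat base change and are functorial for isomorphisms over the base. Taking $\Gm$ as the base gives the equivariant structure. Taking the $E_\alpha$ and their intersections shows that the relative sheaves of $(\wt U,\wt S)$ over $E$ are the $(\cE^{j,q}_{U,S})^\sim$.

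Since $\Omega^1_E$ is trivial, the triangle $\rho^*\Omega^1_E\to\LL_{\wt U}\to\LL_{\wt U/E}$ induces triangles
\[
\wedge^{q-1}\LL_{\wt U/E}\longrightarrow\wedge^q\LL_{\wt U}\longrightarrow\wedge^q\LL_{\wt U/E}.
\]
They split on each product $U\times E_\alpha$. After dualizing and taking local cohomology sheaves, we thus obtain short exact sequences.
\end{proof}

\subsection{Construction of a $\Gm$-scheme}\label{subsec:cobordism}

Let $V$ be a non-empty projective scheme. We use Hironaka's theorem \cite{Hir} in the following form: every variety can be made smooth by a finite sequence of blow-ups in smooth, nowhere dense centres.

\begin{lemma}\label{lem:hironaka}
There are projective schemes $V=V_0,V_1,\dots,V_r=\emptyset$ and smooth closed subschemes $Z_i\subseteq V_i$ such that $V_{i+1}$ is the blow-up of $V_i$ in $Z_i$.
\end{lemma}

\begin{proof}
Choose an irreducible component of $V$, with its reduced structure, and apply Hironaka's theorem to it. Blow up the same centres in $V$, so that the strict transform of the component becomes smooth. Then blow up this strict transform. The complement of the exceptional divisor is dense in any blow-up. So no step creates a new irreducible component, and the last step removes one. We conclude by induction on the number of components.
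\end{proof}

Write $V=\Proj R$, where $R_0=\C$ and $R$ is generated by $R_1$. Let $Y_0=\Proj R[z]$ be the projective cone over $V$. We let $\Gm$ act with weight $w$ on $R_w$ and with weight $0$ on $z$. Let $U_{-1}=\{z\neq0\}=\Spec R$ be the affine cone, and let $S_{-1}$ be its vertex. The open subscheme $W_0=Y_0\setminus S_{-1}$ is the total space of a line bundle over $V_0$, with zero section $\{z=0\}$. Its local fibre coordinates $z/x$, for $x\in R_1$, have weight $-1$.

We construct by induction projective $\Gm$-schemes $Y_i$ with invariant open subschemes $W_i$. Each $W_i$ will be the total space of a line bundle over $V_i$, with trivial action on $V_i$ and fibre coordinates of weight $-1$. We identify $V_i$ with the zero section, which is closed in $Y_i$ because $V_i$ is projective.

Given $Y_i$ and $W_i$, let $Y_{i+1}$ be the blow-up of $Y_i$ in $Z_i\subseteq V_i$. Consider an affine open subscheme $\Spec A\subseteq V_i$ over which $W_i$ is $\Spec A[t]$, and let $I\subseteq A$ be the ideal of $Z_i$. The centre has the ideal $(I,t)$, so the blow-up is covered by the charts
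\[
\Spec A[t,It^{-1}]\qquad\text{and}\qquad\Spec A[I/a][t/a]\quad(a\in I).
\]
The charts of the second kind glue to a line bundle $W_{i+1}$ over $V_{i+1}$, whose fibre coordinates $t/a$ have weight $-1$. This completes the induction step.

The charts of the first kind glue to an invariant open subscheme $U_i\subseteq Y_{i+1}$, which is disjoint from $V_{i+1}$. It is affine over $V_i$, and it is locally the spectrum of the algebra $B$ of \eqref{eq:rees}. The chart of the second kind belonging to $a$ meets $\Spec B$ where $at^{-1}\neq0$. Hence the closed subset
\[
S_i=U_i\setminus W_{i+1}
\]
of $U_i$ is locally the zero set of the ideal $\fa$ of \S\ref{sec:rees}.

Put $Y=Y_r$. The morphism $Y\to Y_{i+1}$ is an isomorphism over the complement of $V_{i+1}$, so we may regard $U_{-1},U_0,\dots,U_{r-1}$ as open subschemes of $Y$. Let $Y^{i}$ be the inverse image of $W_i$ in $Y$, and put $Y^{-1}=Y$. We obtain a chain of invariant open subschemes
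\begin{equation}\label{eq:chain}
Y=Y^{-1}\supseteq Y^0\supseteq\cdots\supseteq Y^r=\emptyset,\qquad Y^i\setminus Y^{i+1}=S_i\subseteq U_i\subseteq Y^i.
\end{equation}

\subsection{Proof of the main theorem}\label{subsec:main}

We show that $X=\wt Y$ has the properties stated in Theorem \ref{thm:main}. It is obtained from the projective scheme $\wt Y_0$ by successively blowing up the subschemes $\wt Z_i=Z_i\times E$. So it is projective of dimension $d+2$. If $V$ is a variety, we take $R$ to be a domain, and then $Y_0$, $Y$ and $X$ are varieties. The punctured cone $U_{-1}\setminus S_{-1}$ is a $\Gm$-torsor over $V$. Its twist is a $\Gm$-torsor over $V\times E$ and is open in $X$. This proves (2).

Put $V_{-1}=\Spec\C$, and let $\pi_i\colon U_i\to V_i$ be the affine projection for $-1\leq i<r$. Cover each $V_i$ by finitely many affine open subschemes as in \S\ref{subsec:cobordism}. Over such an open subscheme, the pair $(U_i,S_i)$ is given by a pair $(B,\fa)$ as in Corollary \ref{cor:local}.

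The complex $\wedge^q\LL_B$ is represented by a bounded above complex of finitely generated graded free $B$-modules. The functor $R\Gamma_\fa$ is given by tensoring with a bounded complex of flat modules, namely the extended \v Cech complex of a set of homogeneous generators of $\fa$. Therefore
\[
\Gamma(\Spec B,\cE^{j,q}_{U_i,S_i})=\Ext^j_B(\wedge^q\LL_B,R\Gamma_\fa B).
\]
Quillen's decomposition $B\ot^L_{B^e}B\simeq\bigoplus_q\wedge^q\LL_B[q]$ is natural, so it respects weights. It exhibits this group as a graded direct summand of $H^{j+q}(B,R\Gamma_\fa B)$. By Corollary \ref{cor:local}, there is an integer $N$ such that
\[
\bigl(\pi_{i*}\cE^{j,q}_{U_i,S_i}\bigr)_0=0\quad\text{for all $i$, whenever }j+q\geq N.
\]
As $\pi_i$ is affine and invariant, the cohomology of these sheaves on $U_i$ has no part of weight zero. Lemma \ref{lem:twist} now shows that $\cE^{j,q}_{\wt U_i,\wt S_i}$ is acyclic for $j+q>N$.

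Consider the spectral sequence
\[
H^a(\wt U_i,\cE^{j,q}_{\wt U_i,\wt S_i})\Longrightarrow H^{a+j}_{\wt S_i}(\wt U_i,\cC^q_X).
\]
Its terms also vanish for $a>d+2$. Consequently
\begin{equation}\label{eq:supports}
H^p_{\wt S_i}(\wt U_i,\cC^q_X)=0\quad\text{for }p+q>N+d+2.
\end{equation}
By \eqref{eq:chain} and excision, there are exact sequences
\[
H^p_{\wt S_i}(\wt U_i,\cC^q_X)\longrightarrow H^p(\wt Y^{i},\cC^q_X)\longrightarrow H^p(\wt Y^{i+1},\cC^q_X).
\]
Starting from $Y^r=\emptyset$, descending induction on $i$ gives $H^p(X,\cC^q_X)=0$ in the range \eqref{eq:supports}. By \eqref{eq:BF}, we have $HH^n(X)=0$ for $n>N+d+2$. \qed

\subsection{Singular varieties satisfying HKR}\label{subsec:hkr}

By \eqref{eq:ss}, a scheme $X$ satisfies HKR as soon as $\cE^{j,q}_X$ is acyclic for all $j\geq1$ and all $q$. We verify this condition in each of the constructions below.

\begin{proof}[Proof of Theorem \ref{thm:hkr}]
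Let $M_0$ be a smooth projective variety of dimension $n\geq3$ in the given birational class. Let $Z'$ be a connected component of the intersection of three general hyperplane sections of $M_0$. It is smooth, with normal bundle $\cO_{Z'}(1)^{\oplus3}$. So the blow-up $M_1$ of $M_0$ in $Z'$ has exceptional divisor $Z'\times\PP^2$.

Choose a smooth cubic $E\subset\PP^2$ and distinct points $p_1,\dots,p_9\in E$ such that the degree zero line bundle
\[
P=\cO_{\PP^2}(3)|_E\ot\cO_E(-p_1-\cdots-p_9)
\]
has infinite order. Let $S$ be the blow-up of $\PP^2$ in these points. The strict transform of $E$ in $S$, again denoted by $E$, has normal bundle $P$. Let $M$ be the blow-up of $M_1$ in the nine disjoint smooth subvarieties $Z'\times\{p_i\}$. The strict transform of $Z'\times\PP^2$ is a smooth divisor $D=Z'\times S$ in $M$. It contains the smooth divisor $Z=Z'\times E$, and
\[
N_{Z/D}=\mathrm{pr}_E^*P.
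\]

Let $X$ be the blow-up of $M$ in the ideal $\cI_D+\cI_Z^2$. It is a projective variety birational to $M_0$. Near a point of $Z$, choose \'etale coordinates $x,y,z_1,\dots,z_{n-2}$ on $M$ with $\cI_D=(x)$ and $\cI_Z=(x,y)$. We are blowing up $(x,y^2)$, so $X$ is covered by the two hypersurfaces
\[
x=uy^2\qquad\text{and}\qquad y^2=xv
\]
in open subsets of $M\times\mathbb A^1$. The first one is smooth, and the second one is singular exactly along $x=y=v=0$. Hence $X$ is normal, $\Sing X$ maps isomorphically onto $Z$, and Lemma \ref{lem:A1} applies.

We compute the line bundle $L$ of that lemma. Another choice of local equations has the form $x'=\alpha x$ and $y'=\beta y+\gamma x$, with $\alpha$ and $\beta$ invertible near $Z$. The corresponding charts are glued by
\[
v'=\alpha^{-1}(\beta^2v+2\beta\gamma y+\gamma^2x).
\]
This formula defines an isomorphism of the ambient spaces, under which
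\[
y'^2-x'v'=\beta^2(y^2-xv).
\]
By \eqref{eq:koszul}, $L$ is locally generated by the dual of the equation. It follows that $L\cong N_{Z/D}^{2}=\mathrm{pr}_E^*P^2$.

We have $\cT_Z=\mathrm{pr}_{Z'}^*\cT_{Z'}\oplus\cO_Z$. So by Lemma \ref{lem:A1}, for $j\geq1$ the sheaf $\cE^{j,q}_X$ has a finite filtration with quotients of the form $\mathrm{pr}_{Z'}^*\wedge^a\cT_{Z'}\ot\mathrm{pr}_E^*P^{2j}$. These are acyclic by the K\"unneth formula. Thus $X$ satisfies HKR.
\end{proof}

Further examples come from \S\ref{subsec:twist}. Suppose that a $\Gm$-variety $Y$ has a single singular point, and that the stalks of the sheaves $\cE^{j,q}_Y$ with $j\geq1$ have no part of weight zero. Then $\wt Y$ satisfies HKR, by Lemma \ref{lem:twist} applied with $S=U=Y$.

\begin{example}\label{ex:cusp}
Let $Y\subset\PP^2$ be the cuspidal cubic with affine equation $y^2=x^3$, where $x$ and $y$ have weights $2$ and $3$. In \eqref{eq:koszul}, $s$ has weight $-6$, and the Koszul homology is free over $\C[x]/(x^2)$ on $1$ and the Euler field $2x\pl_x+3y\pl_y$. So for $j\geq1$ the only weights of $\cE^{j,q}_Y$ are $-6j$ and $2-6j$. Hence $\wt Y$ is an integral projective surface with a cuspidal edge which satisfies HKR.
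\end{example}

\begin{example}\label{ex:veronese}
Let $m\geq1$ and $e\geq2$. Let $R$ be the $e$-th Veronese subring of $\C[x_0,\dots,x_m]$, graded so that it is generated in weight one, and let $Y=\Proj R[z]$ with the action of \S\ref{subsec:cobordism}. The local cohomology of $R$ at the vertex has only negative weights. By \eqref{eq:connected}, the cohomology of $\cC^q_Y$ with supports in the vertex has no part of weight zero. Restricting to the punctured cone $U=(\mathbb A^{m+1}\setminus0)/\mu_e$, we find
\[
\Ext^j_R(\wedge^q\LL_R,R)_0=H^j(U,\wedge^q\cT_U)_0=H^j\bigl(\PP^m,\wedge^q(\cO(1)^{\oplus(m+1)})\bigr),
\]
which is zero for $j\geq1$. So the normal projective variety $\wt Y$ satisfies HKR. It has transversal singularities $\mathbb A^{m+1}/\mu_e$ along a copy of $E$, and it is not Gorenstein unless $e$ divides $m+1$.
\end{example}

\subsection{Criteria for smoothness}\label{subsec:positive}

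We finish with the cases in which Hochschild cohomology does detect singularities.

\begin{proof}[Proof of Theorem \ref{thm:positive}]
(1) Let $x$ be an isolated point of $\Sing X$, and let $\Spec B$ be an affine neighbourhood of $x$ containing no other singular point. By \cite{AI}, we have $H^n(B,B)\neq0$ for infinitely many $n$. Since $\cT^q_X=0$ for $q\gg0$, there are pairs $(j,q)$ with $j\geq1$ and $j+q$ arbitrarily large for which the stalk of $\cE^{j,q}_X$ at $x$ is non-zero.

The complex $\tau_{\geq1}\cC^q_X$ is supported on $\Sing X$, so its part supported at $x$ is a direct summand. For the above pairs, the middle term of the exact sequence
\[
H^j(X,\cC^q_X)\longrightarrow H^j(X,\tau_{\geq1}\cC^q_X)\longrightarrow H^{j+1}(X,\cT^q_X)
\]
is therefore non-zero. The last term vanishes for $j+q\gg0$. Hence $HH^{j+q}(X)\neq0$ for infinitely many values of $j+q$.

(2) Suppose that $HH^n(X)=0$ for $n\gg0$. Embed $X$ in a projective space, and use the notation of Lemma \ref{lem:top}. For $q\gg0$, all the sheaves $\cE^{j,q}_X$ are supported in dimension at most one. So the spectral sequence \eqref{eq:ss} degenerates, and its abutment is zero. By Lemma \ref{lem:top}(1), $\cH_a(q)$ is acyclic for all $a$ and all $q\gg0$.

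Take $a=0$. As $\cO_\Sigma(q)$ has no sections, $\cO_\Sigma$ has no non-zero subsheaf of finite length. Thus the non-empty scheme $\Sigma$ is Cohen--Macaulay of pure dimension one. The equalities $\chi(\cO_\Sigma(q))=0$ for $q\gg0$ give
\[
\chi(\cO_\Sigma)=0,\qquad\deg\cO_\Sigma(1)=0.
\]
Now take $a=2$. By Lemma \ref{lem:top}(2), Serre duality on $\Sigma$ and Riemann--Roch,
\[
0=\chi(\cH_2(q))=-\chi\bigl(\pi^*\omega_X^2\ot\cO_\Sigma(\dim X-q)\bigr)=-2\deg(\omega_X|_\Sigma).
\]
This is impossible if $\omega_X$ or $\omega_X^{-1}$ is ample.
\end{proof}

\begin{corollary}\label{cor:equiv}
Let $X$ be a projective variety with at most isolated singularities, or a normal projective threefold with at most hypersurface singularities such that $\omega_X$ or $\omega_X^{-1}$ is ample. Then $X$ is smooth if and only if it satisfies HKR, if and only if its total Hochschild cohomology is finite dimensional.
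\end{corollary}

The proof of Theorem \ref{thm:positive}(2) depends on the singular locus being a curve, and we have not been able to remove this hypothesis.

\medskip
\noindent\textbf{Question:} Is there a singular Gorenstein projective variety, with $\omega_X$ or $\omega_X^{-1}$ ample, whose total Hochschild cohomology is finite dimensional?

\begin{thebibliography}{99}

\bibitem{AI} L.~L. Avramov and S.~Iyengar, \emph{Gaps in Hochschild cohomology imply smoothness for commutative algebras}, Math. Res. Lett. \textbf{12} (2005), 789--804.

\bibitem{AV} L.~L. Avramov and M.~Vigu\'e-Poirrier, \emph{Hochschild homology criteria for smoothness}, Internat. Math. Res. Notices (1992), 17--25.

\bibitem{BF} R.-O. Buchweitz and H.~Flenner, \emph{The global decomposition theorem for Hochschild (co-)homology of singular spaces via the Atiyah--Chern character}, Adv. Math. \textbf{217} (2008), 243--281.

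\bibitem{BGMS} R.-O. Buchweitz, E.~L. Green, D.~Madsen and \O.~Solberg, \emph{Finite Hochschild cohomology without finite global dimension}, Math. Res. Lett. \textbf{12} (2005), 805--816.

\bibitem{BACH} Buenos Aires Cyclic Homology Group, \emph{Hochschild and cyclic homology of hypersurfaces}, Adv. Math. \textbf{95} (1992), 18--60.

\bibitem{CHW} G.~Corti\~nas, C.~Haesemeyer and C.~Weibel, \emph{$K$-regularity, $cdh$-fibrant Hochschild homology, and a conjecture of Vorst}, J. Amer. Math. Soc. \textbf{21} (2008), 547--561.

\bibitem{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015), 871--912.

\bibitem{Hir} H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

\bibitem{HKR} G.~Hochschild, B.~Kostant and A.~Rosenberg, \emph{Differential forms on regular affine algebras}, Trans. Amer. Math. Soc. \textbf{102} (1962), 383--408.

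\bibitem{Ill} L.~Illusie, \emph{Complexe cotangent et d\'eformations I, II}, Lecture Notes in Math. 239 and 283, Springer, 1971 and 1972.

\bibitem{LL} L.~Liu and W.~Lowen, \emph{Hochschild cohomology of projective hypersurfaces}, arXiv preprint, 2015.

\bibitem{Qui} D.~Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970, 65--87.

\bibitem{SS} M.~Satriano and W.~Shen, \emph{$K$-regularity for finite quotient singularities}, arXiv:2609.21043.

\bibitem{Swan} R.~G. Swan, \emph{Hochschild cohomology of quasiprojective schemes}, J. Pure Appl. Algebra \textbf{110} (1996), 57--80.

\bibitem{Tel} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000), 1--43.

\bibitem{Wlo} J.~W\l odarczyk, \emph{Birational cobordisms and factorization of birational maps}, J. Algebraic Geom. \textbf{9} (2000), 425--449.

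\bibitem{Yek} A.~Yekutieli, \emph{The continuous Hochschild cochain complex of a scheme}, Canad. J. Math. \textbf{54} (2002), 1319--1337.

\end{thebibliography}

\end{document}
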